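# Existence and collapse of vortex trimers at arbitrary Rabi coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that vortex trimers, and vortex molecules in $N$-component Bose-Einstein condensates, exist far beyond weak Rabi coupling, and we locate the coupling at which they disappear. For equal bulk densities or $U(N)$-symmetric interactions, the lowest state of unit circulation changes only once, from a molecule to an integer vortex. The transition obeys explicit two-sided bounds that are independent of $N$ and of the pattern of couplings. In a frustrated three-component condensate with equal densities and sufficient intercomponent repulsion, the trimer does not collapse at any Rabi coupling.

## I. Introduction

In a Bose-Einstein condensate (BEC) made of several hyperfine states, each component can carry its own vortex. A Rabi coupling locks the relative phases and confines these vortices [1], while the repulsion between components pushes them apart. For two components the outcome is a vortex dimer [2]. Eto and Nitta found the three-component analogue, the vortex trimer, by numerical relaxation [3]. They followed its size for Rabi frequencies $0.01\le\omega\le0.1$ at chemical potential $\mu=100$, and left the frustrated regime open. Later work treated $N$-omers [4], pinned vortices with frustrated couplings [5], vortex lattices [6], and related skyrmions in frustrated superconductors [7]. The molecules in these studies are obtained numerically or from a variational ansatz.

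The closest rigorous results concern models without Rabi coupling. Mironescu proved that the scalar vortex of unit winding is unique [8]. Alama, Bronsard and Mironescu extended his argument to two mutually repelling components [9]. They showed that a minimizer winding once in each component has separated cores, but left its existence in the plane open. For axisymmetric fields, the filling of a vortex core by a second field was studied in the $SO(5)$ model [10].

This leaves a basic question: for which Rabi couplings is the lowest state of unit circulation a molecule?

In this paper we address it with no smallness or symmetry assumption on the fields. We first show that a lowest state exists, whether or not the couplings are frustrated. Suppose next that the bulk densities are equal or the interactions are $U(N)$ symmetric. Then the answer is governed by a dimensionless gap $\delta$ of the Rabi matrix and an interaction ratio $\gamma$, both defined in Sec. II. For repulsive components, the lowest state is a molecule below a single value $\delta_*$ and an integer vortex above it, where

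$$
\delta_-(\gamma)\equiv\frac{35-4\sqrt{54+46\gamma}}{23}\ \le\ \delta_*\ \le\ (1-\gamma)\kappa,\qquad \kappa\simeq0.2685. \tag{1}
$$

At the $U(N)$ point $\gamma=0$ the lower bound is $0.2437$. For the parameters of Ref. [3], Eq. (1) places the collapse between $\omega=8.79$ and $\omega=10.44$, about a hundred times beyond the range of the size law found there. A frustrated condensate has $\delta=0$ however strong its couplings are, and this protects its trimer from collapse. We also construct exactly equilateral trimers, and we determine the positions of the constituents for a family of $U(N)$-symmetric solutions.

## II. The Gross-Pitaevskii model

The energy functional is that of Refs. [3,4],

$$
E=\int d^2x\Big[\sum_j\Big(\frac{\hbar^2}{2m}|\nabla\psi_j|^2-\mu_j|\psi_j|^2\Big)+\sum_{i,j}\Big(\frac{g_{ij}}2|\psi_i|^2|\psi_j|^2-\omega_{ij}\psi_i^*\psi_j\Big)\Big].
$$

Here $\omega$ is real and symmetric with zero diagonal, $g_{jj}=g$, and $g_{ij}=\tilde g\le g$ for $i\ne j$. We assume $\bar g\equiv[g+(N-1)\tilde g]/N>0$ and define

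$$
\gamma=\frac{g-\tilde g}{g+(N-1)\tilde g}.
$$

Thus $0\le\gamma<1$ corresponds to repulsion between the components.

Let the constant field $\sqrt n\,v$, with $|v|=1$, minimize the potential. We measure $\psi$ in units of $\sqrt n$, lengths in units of $\hbar/\sqrt{2m\bar gn}$, and energy in units of $\hbar^2n/m$. After subtracting the vacuum energy, the energy density is

$$
\mathcal H=\tfrac12|\nabla\psi|^2+U,\qquad U=\tfrac14G[\rho-p]+\tfrac12\psi^\dagger M\psi, \tag{2}
$$

where $\rho_j=|\psi_j|^2$, $p_j=|v_j|^2$, $G[y]=y\cdot Gy$, and

$$
G_{ij}=1-\gamma+\gamma N\delta_{ij},\qquad M_{ij}=\frac{(n\sum_kg_{jk}p_k-\mu_j)\delta_{ij}-\omega_{ij}}{\bar gn}.
$$

We have $Mv=0$ and $G[y]\ge(\sum_jy_j)^2$. The field equation is

$$
\nabla^2\psi_j=[G(\rho-p)]_j\,\psi_j+(M\psi)_j. \tag{3}
$$

The potential vanishes on the circle $S=\{e^{i\alpha}v\}$ and on its complex conjugate $S^*$. The vacuum is *frustrated* if $S^*\neq S$. Otherwise we take $v$ real. Throughout we assume:

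**(A)** All $v_j$ are nonzero, $M\ge0$, and $U\ge c\,\mathrm{dist}(\psi,S\cup S^*)^2$ for some $c>0$.

The last condition says that the relative phases are massive. The condition $M\ge0$ is automatic for $N=3$. Indeed, $\psi^\dagger M\psi=2U\ge0$ on the torus $\rho=p$. If three points $z_j/v_j$ are not collinear and $\alpha$ is their circumcenter, then $z-\alpha v$ is a multiple of a point of this torus. Hence $z^\dagger Mz\ge0$ for a dense set of $z$.

We define $\delta$ as the lowest eigenvalue of $M$ on $v^\perp$. A frustrated vacuum has $\delta=0$, because $Mv^*=0$. An unfrustrated one has $\delta>0$, because a real null vector $z\perp v$ would give $U(v+itz)=O(t^4)$.

Write $(Gp)_j=1+\beta_j$, so that $\beta_j=\gamma(Np_j-1)$. We call the system *balanced* if $\beta=0$, that is, if $g=\tilde g$ or the bulk densities are equal. The following systems are balanced and satisfy (A).

(i) Take $g=\tilde g$ and any couplings for which the top eigenvalue of $\mathrm{diag}(\mu_j)+\omega$ is positive and simple, with no zero entry in its eigenvector.

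(ii) Take any connected graph of couplings $\omega_{ij}\ge0$, with $\mu_j=\mu_0-\sum_k\omega_{jk}$ and $\mu_0>0$. Then $\mu_0M$ is the graph Laplacian. For equal couplings $\omega$ and equal chemical potentials $\mu$,

$$
\delta=\frac{N\omega}{\mu+(N-1)\omega}. \tag{4}
$$

(iii) Take $N=3$, $g>\tilde g$ and $\omega_{12}\omega_{23}\omega_{31}<0$, and let the three numbers $1/|\omega_{ij}|$ obey the strict triangle inequalities. Write $\omega_{ij}=-c_ic_j$ and choose $\mu_j=\mu_0-c_j^2$ with $\mu_0>0$. Then $M=cc^T/\mu_0$. The vacuum conditions $\rho_j=1/3$ and $\sum_jc_j\psi_j=0$ describe a rigid triangle and its mirror image, so the vacuum is frustrated. This case includes equal negative couplings with equal $\mu_j$.

## III. Vortex configurations

Let $\mathcal A$ be the set of continuous $H^1_{\rm loc}$ fields that approach $S$ uniformly at infinity, with $v^\dagger\psi$ winding once. Their renormalized energy is

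$$
\mathcal E[\psi]=\lim_{R\to\infty}\Big(\int_{r<R}\mathcal H\,d^2x-\pi\ln R\Big).
$$

A *minimizer* minimizes $\mathcal E$ on $\mathcal A$. Each component of a field in $\mathcal A$ winds once and therefore has a zero. A *molecule* is a solution of Eq. (3) in $\mathcal A$, with finite $\mathcal E$, whose components have no common zero. Its total density is positive everywhere, so it is a $\mathbb CP^{N-1}$ skyrmion of unit charge.

A balanced system also has the *integer vortex*

$$
\psi=u_0v,\qquad u_0=f(r)e^{i\theta},\qquad f''+\frac{f'}r-\frac f{r^2}+Vf=0,\qquad V\equiv1-f^2 .
$$

We use the same name for its translates and phase rotations. Its energy $\mathcal E_0$ is that of the scalar vortex. The profile satisfies $f(0)=0$ and $f'>0$ on $[0,\infty)$, with $f=1-\frac1{2r^2}+O(r^{-4})$ and $f'=r^{-3}+O(r^{-5})$ at infinity [11].

We first need an estimate away from the cores. Suppose that $\psi$ is within a small fixed distance $\epsilon_0$ of $S$ on a circle of radius $r$, and that $u=v^\dagger\psi$ winds $d$ times there. Write $u=|u|e^{i(d\theta+\chi)}$ and $w=\psi-uv$. Then

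$$
\mathcal H-\frac{d^2}{2r^2}=\tfrac12\big(|\nabla|u||^2+|u|^2|\nabla\chi|^2+|\nabla w|^2\big)+U+\frac{d\,\chi_\theta}{r^2}+(|u|^2-1)\frac{d^2+2d\chi_\theta}{2r^2}.
$$

The term $d\chi_\theta/r^2$ integrates to zero. The last term is controlled by Young's inequality, since $U$ is comparable to $(1-|u|^2)^2+|w|^2$ near $S$. For $r\ge r_0(d)$ we obtain

$$
\oint\mathcal H\,d\ell\ \ge\ \frac{\pi d^2}r-\frac{C_d}{r^3}+\frac14\oint D\,d\ell,\qquad D\equiv|\nabla|u||^2+|u|^2|\nabla\chi|^2+|\nabla w|^2+U. \tag{5}
$$

Hence the limit defining $\mathcal E$ exists in $(-\infty,\infty]$. Comparing nested discs shows that it is translation invariant. If it is finite, then $D$ is integrable at infinity and $w\in H^1(\mathbb R^2)$. In that case there are radii $r_k\to\infty$ along which

$$
r\oint D\,d\ell\to0,\qquad\text{and hence}\qquad r\oint|\nabla(e^{-i\theta}\psi)|^2d\ell\to0. \tag{6}
$$

Solutions obey two further standard relations. First, Eq. (3) gives $\frac12\nabla^2|\psi|^2\ge|\psi|^4-(1+\max_j\beta_j)|\psi|^2$. The maximum principle and elliptic estimates then bound $|\psi|$ and $|\nabla\psi|$, locally uniformly in the parameters. Second, with $s=\ln r$, the Pohozaev identity is

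$$
2\int_{|x|<r}U\,d^2x=\int_0^{2\pi}\Big[\tfrac12|\psi_\theta|^2-\tfrac12|\psi_s|^2+r^2U\Big]d\theta. \tag{7}
$$

Together with Eq. (6), it shows that every solution in $\mathcal A$ with finite $\mathcal E$ satisfies

$$
\int U\,d^2x=\frac\pi2 . \tag{8}
$$

This is the analogue of the quantization found in Ref. [12].

**Theorem 1.** *Under (A) a minimizer exists. The same is true within the fields invariant under a nontrivial compact group of rotations, where each rotation is combined with a unitary symmetry of $U$ so that $ve^{i\theta}$ is invariant. In both cases the minimizing field solves Eq. (3).*

*Proof.* We use the bad-disc and growing-disc methods of Refs. [13,14]. Let $\psi_R$ minimize the energy on the disc of radius $R$ with boundary value $ve^{i\theta}$, and extend it by $ve^{i\theta}$ outside.

*Step 1: $\mathcal E[\psi_R]\to\inf\mathcal E$.* Take any $\psi\in\mathcal A$ with finite $\mathcal E$, and keep it unchanged for $r<r_k$. Outside, interpolate $|u|$ linearly to $1$ and $w$ to $0$ over $r_k<r<r_k+1$. Interpolate $\chi$ to its mean over $r_k<r<2r_k$. By Eq. (6) and the Poincaré inequality on the circle, the resulting energy is at most $\mathcal E[\psi]+o(1)$. Up to a constant phase, the new field competes with $\psi_R$ for all $R\ge2r_k$.

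*Step 2: there are finitely many cores.* The fields $\psi_R$ are uniformly Lipschitz, and Eq. (7) at $r=R$ gives $\int U\le\pi/2$. Each point at which $\psi_R$ is farther than $\epsilon_0$ from $S\cup S^*$ is therefore the center of a disc of fixed radius that carries a fixed amount of $\int U$. Along a subsequence, all such points lie in $m$ discs of a fixed large radius $L$, whose centers $x_k$ move infinitely far apart. The complement of these discs is connected, so $\psi_R$ is near $S$ throughout it. The windings $d_k$ around the discs are bounded and sum to $1$.

*Step 3: only one core has nonzero winding.* Expand all radii by a factor $e^\tau$. When two discs touch, replace them by an enclosing disc whose radius is the sum of their radii. By Eq. (5), each disc of nonzero winding gains at least $\pi-Ce^{-2\tau}$ of energy per unit $\tau$. There is always at least one such disc.

Suppose two of the $d_k$ are nonzero. Then there are at least two such discs until $\tau=\ln(\ell/2L)$, where $\ell$ is the smallest distance between centers. Eventually there is a single disc, of radius $mLe^\tau$. It follows that $\mathcal E[\psi_R]\ge\pi\ln\ell-C\to\infty$, which contradicts Step 1. So we may take $d_1=1$ and all other $d_k=0$.

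*Step 4: passage to the limit.* Translate $x_1$ to the origin and pass to a locally uniform limit $\psi$. It is Lipschitz, has $\int U\le\pi/2$, and is near $S$ with unit winding for $r\ge L$. Hence $\psi\in\mathcal A$.

Apply Eq. (5) to all circles of radius larger than $r$ that avoid the other discs. The omitted circles form at most $m$ annuli of width $2L$ that recede to infinity. Therefore

$$
\mathcal E[\psi_R]\ge\int_{|x|<r}\mathcal H[\psi_R]\,d^2x-\pi\ln r-\frac C{r^2}-o(1).
$$

Letting $R\to\infty$ and then $r\to\infty$, lower semicontinuity gives $\mathcal E[\psi]\le\inf\mathcal E$.

In a symmetry class, the interpolation of Step 1 preserves the symmetry, and constrained minimizers solve Eq. (3) by symmetric criticality. No translation is needed in Step 4. Indeed, if $|x_1|\to\infty$, a rotated copy of this core would be a second core of unit winding. ∎

We next show that a balanced system has only two kinds of solution. The proof adapts the quotient argument of Refs. [8,9]. It works here because the Rabi term enters with a favorable sign.

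**Theorem 2.** *In a balanced system, every solution in $\mathcal A$ with finite $\mathcal E$ is either the integer vortex or a molecule.*

*Proof.* Suppose all components vanish at one point, which we take as the origin. We keep $\beta$ general for later use. Put $\Psi=\psi/f$, which is bounded, and let $a=f_s/f>0$ and $y_j=|\Psi_j|^2-p_j$. Equation (3) becomes

$$
\Psi_{ss}+2a\Psi_s+\Psi_{\theta\theta}+\Psi=\nabla_\Psi P,\qquad P=\tfrac14r^2f^2G[y]+\tfrac12r^2\Psi^\dagger M\Psi-\tfrac12r^2V\,\beta\cdot y .
$$

Define

$$
K(s)=\int_0^{2\pi}\Big[\tfrac12|\Psi_s|^2-\tfrac12|\Psi_\theta|^2+\tfrac12|\Psi|^2-P\Big]d\theta .
$$

Then $K'=-\int(2a|\Psi_s|^2+\partial_sP)\,d\theta$, where $\partial_s$ acts only on the explicit coefficients in $P$.

As $s\to-\infty$, Taylor expansion of $\psi$ gives $\Psi\to Ae^{i\theta}+Be^{-i\theta}$ in $C^1$, with constant vectors $A,B$, and $\Psi_s\to0$. Hence $K\to0$. Also $K\to0$ along the radii $r_k$, by Eq. (6) and $V=O(r^{-2})$. Integration gives

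$$
\iint\Big[2a|\Psi_s|^2+\tfrac14(r^2f^2)_s\,G[y]+r^2\Psi^\dagger M\Psi\Big]ds\,d\theta=\frac12\iint(r^2V)_s\,\beta\cdot y\;ds\,d\theta. \tag{9}
$$

Every term on the left is nonnegative. For $\beta=0$ they all vanish, so $\Psi$ is independent of $s$ and $U(\Psi)=0$. Thus $\Psi=Ae^{i\theta}+Be^{-i\theta}$ takes its values in $S$ and winds once. This forces $\Psi=ve^{i\theta}$ up to a constant phase. ∎

For $N=1$, Theorems 1 and 2 recover the known fact that $u_0$ minimizes the scalar energy.

## IV. Existence and collapse of vortex trimers

To decide between the two alternatives, we introduce two universal quantities. The first is

$$
\delta_c(\gamma)=-\inf_{w\in H^1\setminus\{0\}}\frac{q_\gamma[w]}{\|w\|_2^2},\qquad q_\gamma[w]=\int\big[|\nabla w|^2-V|w|^2+2\gamma(\mathrm{Re}\,u_0^*w)^2\big]d^2x,
$$

where $w$ is a complex scalar. The second is $\kappa=\pi/N_T$. Here $N_T\simeq11.701$ is the squared $L^2$ norm of the Townes soliton, the positive decaying solution of $\nabla^2Q-Q+Q^3=0$. It gives the sharp constant in the inequality [15]

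$$
\|w\|_4^4\le\frac2{N_T}\|w\|_2^2\,\|\nabla w\|_2^2. \tag{10}
$$

**Theorem 3.** *Let the system be balanced, with $N\ge2$.*

*(a) If $\delta<\delta_-(\gamma)$, the integer vortex has a negative mode and every minimizer is a molecule.*

*(b) For an unfrustrated vacuum, the integer vortex has a negative mode if and only if $\delta<\delta_c(\gamma)$. Every minimizer is then a molecule. Moreover $\delta_c\ge\delta_-$, and $\delta_c>0$ if and only if $\gamma<1$.*

*(c) If $\delta\ge(1-\gamma)\kappa$ and $(\gamma,\delta)\ne(1,0)$, the integer vortex is the only minimizer. For $\gamma=0$ and $\delta\ge\kappa$ it is the only solution in $\mathcal A$ with finite $\mathcal E$.*

*(d) Fix $v$ and $\gamma<1$, and let $M=\delta M_1$, where the lowest eigenvalue of $M_1$ on $v^\perp$ is $1$. There is a number $\delta_*\in[\delta_c,(1-\gamma)\kappa]$ such that all minimizers are molecules for $0<\delta<\delta_*$, and the integer vortex is the only minimizer for $\delta>\delta_*$.*

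*Proof of (a).* We first show that

$$
V(r)\ge\Big(1+\frac{r^2}b\Big)^{-2},\qquad b=\frac{23}4. \tag{11}
$$

Let $\hat f=r\sqrt{r^2+2b}/(r^2+b)$, so that $1-\hat f^2$ is the right side of Eq. (11). With $t=r^2/b$, differentiation gives

$$
\hat f''+\frac{\hat f'}r-\frac{\hat f}{r^2}+(1-\hat f^2)\hat f=-\frac{t^3+6t^2+21t+24-b(t+2)^2}{b(t+1)^2(t+2)^2}\,\hat f .
$$

For $b=23/4$ the numerator equals $(t-\frac34)^2(t+\frac74)+\frac t{16}+\frac1{64}$, which is positive. The ratio $X=f/\hat f$ is a smooth even function that tends to $1$ at infinity, and it satisfies

$$
X''+\Big(\frac1r+\frac{2\hat f'}{\hat f}\Big)X'\ge\hat f^2X(X^2-1).
$$

It therefore has no maximum above $1$ at any $r>0$. Nor can it have one at $r=0$: if $X(0)>1$, then $(r\hat f^2X')'>0$ for small $r>0$, so $X$ increases. This proves Eq. (11).

The second variation at the integer vortex is

$$
\mathcal Q[\phi]=\int\big(|\nabla\phi|^2-V|\phi|^2+\phi^\dagger M\phi+2G[\sigma]\big)d^2x,\qquad\sigma_j=\mathrm{Re}(u_0^*v_j^*\phi_j). \tag{12}
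$$

Take $\phi=\eta(r)z$, where $\eta$ is real and $z\perp v$ is a unit eigenvector of $M$ with eigenvalue $\delta$. Then $\sum_j\sigma_j=0$, and the angular average of $2G[\sigma]$ is $\gamma f^2\eta^2$. Hence

$$
\mathcal Q=\int\big[|\nabla\eta|^2-(1+\gamma)V\eta^2+(\gamma+\delta)\eta^2\big]d^2x .
$$

For $\eta=(1+r^2/b)^{-k/2}$ with $k>1$, we have

$$
\int\eta^2=\frac{\pi b}{k-1},\qquad\int|\nabla\eta|^2=\frac{\pi k}{k+1},\qquad\int V\eta^2\ge\frac{\pi b}{k+1}.
$$

Consequently

$$
\frac{\mathcal Q}{\int\eta^2}\le\delta-\frac{(k-1)(1-k/b)-2\gamma}{k+1}=\delta-\delta_-(\gamma)\qquad\text{for}\quad k+1=\sqrt{2(b+1+\gamma b)}. \tag{13}
$$

If $\delta<\delta_-$, then $\inf\mathcal E<\mathcal E_0$. Minimizers exist by Theorem 1, and they are molecules by Theorem 2.

*Proof of (b).* Expand $\phi=\sum_kw_kz_k$ in a real orthonormal eigenbasis of $M$, with $z_0=v$ and eigenvalues $\delta_k$. Put $S_k=\mathrm{Re}\,u_0^*w_k$. In a balanced system $G[\sigma]=S_0^2+\gamma\sum_{k\ge1}S_k^2$, and so

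$$
\mathcal Q=q_1[w_0]+\sum_{k\ge1}\big(q_\gamma[w_k]+\delta_k\|w_k\|_2^2\big). \tag{14}
$$

The form $q_1$ is the second variation of the scalar energy and is nonnegative. This gives the criterion $\delta<\delta_c$, and it shows that $\delta_c\le0$ for $\gamma\ge1$. The calculation leading to Eq. (13) gives $\delta_c\ge\delta_-$.

For $\gamma<1$, take $w=\chi_L\partial_xu_0$, where $\chi_L$ is a cutoff that falls from $1$ to $0$ on $L<r<2L$. Since $\partial_xu_0$ solves the linearized scalar equation,

$$
q_\gamma[w]=\int|\nabla\chi_L|^2|\partial_xu_0|^2-2(1-\gamma)\int\chi_L^2(f\partial_xf)^2 .
$$

The first term is $O(L^{-2})$, so $q_\gamma[w]<0$ for large $L$.

*Proof of (c).* First let $\gamma=0$, and let $\psi$ be a solution in $\mathcal A$ with finite $\mathcal E$. Put $W=1-|\psi|^2$. The part $w$ of $\psi$ orthogonal to $v$ lies in $H^1$ and solves $-\nabla^2w+Mw=Ww$. If $w\ne0$, the sum rule (8) gives

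$$
\|W\|_2^2=2\pi-2\int w^\dagger Mw<2\pi .
$$

We now bound $\delta$ in the manner of Keller's eigenvalue estimate [16]. Multiplying the equation by $w^\dagger$ and applying Eq. (10) to $|w|$ gives

$$
\|\nabla w\|_2^2+\delta\|w\|_2^2\le\|W\|_2\|w\|_4^2\le\|\nabla w\|_2^2+\frac{\|W\|_2^2}{2N_T}\|w\|_2^2 .
$$

Hence $\delta<\kappa$. For $\delta\ge\kappa$ we must have $\psi=uv$. A zero of $u$ is then a common zero, and Theorem 2 applies.

Now let $\gamma>0$, so that $p_j=1/N$. We write $\mathcal E_{\gamma,M}$ to display the parameters. At $\gamma=1$ and $M=0$ the components decouple, as was also used in Ref. [9]. The functional $\mathcal E_{1,0}[\psi]$ is the average of the scalar energies of the fields $\psi_j/v_j$, so $\mathcal E_{1,0}\ge\mathcal E_0$.

Let $P_\perp$ be the projector onto $v^\perp$. For $\gamma<1$,

$$
\mathcal E_{\gamma,M}=(1-\gamma)\,\mathcal E_{0,\kappa P_\perp}+\gamma\,\mathcal E_{1,0}+\frac12\int\psi^\dagger\big[M-(1-\gamma)\kappa P_\perp\big]\psi\;d^2x .
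$$

By Theorem 1 and the case $\gamma=0$, we have $\mathcal E_{0,\kappa P_\perp}\ge\mathcal E_0$, with equality only at the integer vortex. The last term is nonnegative when $\delta\ge(1-\gamma)\kappa$. This proves the claim for $\gamma<1$.

For $\gamma\ge1$ we have $\mathcal E_{\gamma,M}\ge\mathcal E_{1,0}\ge\mathcal E_0$. Equality requires all $\rho_j$ to be equal if $\gamma>1$, and $w=0$ if $\delta>0$. In either case a minimizer has a common zero, and Theorem 2 applies.

*Proof of (d).* The minimum of $\mathcal E$ is nondecreasing in $\delta$ and is at most $\mathcal E_0$. Let $\delta_*$ be the infimum of those $\delta$ for which it equals $\mathcal E_0$. Parts (b) and (c) give the stated bounds. Below $\delta_*$ the minimizers have $\mathcal E<\mathcal E_0$, so they are molecules. Above $\delta_*$, a minimizer with $w\neq0$ would have energy less than $\mathcal E_0$ at every $\delta'\in(\delta_*,\delta)$, which is impossible. Hence $w=0$, and Theorem 2 applies. ∎

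This establishes Eq. (1). We note two consequences for $N=3$.

First take the parameters of Ref. [3], namely $g=1000$, $\tilde g=900$ and $\mu=100$, with equal positive couplings. Then $\gamma=1/28$ and $0.2244<\delta_*<0.2590$. By Eq. (4), the collapse occurs at a single frequency $\omega_*$ with

$$
8.79<\omega_*<10.44. \tag{15}
$$

Next take the frustrated family (iii), where $\delta=0$. The bound $\delta_-(\gamma)$ is positive for $\gamma<361/736$. Therefore, if

$$
\frac{125}{486}<\frac{\tilde g}g<1\qquad\Big(\frac{125}{486}\simeq0.257\Big), \tag{16}
$$

*every minimizer is a molecule, whatever the strength of the Rabi couplings.* The reason is visible in Eq. (12). The core can fill with the time-reversed condensate $v^*$, which costs no Rabi energy.

Exact balance is not needed for the molecule to exist.

**Theorem 4.** *Consider balanced parameters $(\gamma_0,v_0,M_0)$. Suppose either that (A) holds and the integer vortex has a negative mode, or that $M_0=0$ and $0<\gamma_0<1$. Then every minimizer is a molecule for all sufficiently close parameters that satisfy (A).*

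*Proof.* Otherwise there are parameters converging to $(\gamma_0,v_0,M_0)$, with minimizers that vanish at the origin. The uniform bounds on $\psi$ and $\nabla\psi$ give a uniform bound on $\Psi=\psi/f$. Since $\int|(r^2V)_s|\,ds<\infty$, the right side of Eq. (9) is $O(|\beta|)$ and tends to zero.

A subsequence therefore converges locally to a solution $f(r)(Ae^{i\theta}+Be^{-i\theta})$ whose angular factor takes values in $\{U=0\}$. As a limit of minimizers, this solution has no negative mode.

In the first case it equals $f e^{\pm i\theta}v'$ with $v'\in S\cup S^*$. In the second case each component equals $v_jfe^{\pm i\theta}$ up to a phase, and for $M_0=0$ the components can be rephased and conjugated separately. Either way, a symmetry of the energy maps the limit to the integer vortex. That vortex has a negative mode, by hypothesis in the first case and by Eq. (14) with $\delta_c>0$ in the second. This is a contradiction. ∎

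In particular, take equal chemical potentials and $0<\tilde g<g$. Then the minimizers are molecules for all sufficiently weak couplings satisfying (A), whatever their signs.

We finally turn to the shape of the molecule. Let $\zeta=e^{2\pi i/N}$, and identify the plane with $\mathbb C$.

**Theorem 5.** *(a) Let the $\mu_j$ be equal, let $\omega_{ij}$ depend only on $i-j$ modulo $N$, and let $v_j=\tau^j/\sqrt N$ with $\tau^N=1$. Suppose the eigenvalue of $M$ on the vector $z_j=\zeta^jv_j$ is below $\delta_-(\gamma)$. Then there is a molecule with $\mathcal E<\mathcal E_0$ and a point $x_0\ne0$ such that $\psi_j(\zeta^jx_0)=0$ for every $j$.*

*(b) Let $g=\tilde g$ and $\delta<\delta_c(0)$, and let $z\perp v$ be any unit eigenvector of $M$ with eigenvalue $\delta$. Then there is a molecule*

$$
\psi=F(r)e^{i\theta}v+h(r)z
$$

*whose energy density is axisymmetric. The ratio $F/h$ increases strictly from $0$ to $\infty$. Each component has exactly one zero, which is simple and is located by*

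$$
\frac{F(r)}{h(r)}\,e^{i\theta}=-\frac{z_j}{v_j}. \tag{17}
$$

*Proof.* (a) Apply Theorem 1 in the class $\psi_{j+1}(\zeta x)=\zeta\tau\,\psi_j(x)$. This class contains both the integer vortex and the perturbation $\eta(r)z$. By Eq. (13), the minimum in the class is below $\mathcal E_0$. By Theorem 2, the minimizing field is a molecule. If $x_0$ is a zero of $\psi_N$, the symmetry gives $\psi_j(\zeta^jx_0)=0$. The case $x_0=0$ would be a common zero and is excluded.

(b) Apply Theorem 1 in the class $\psi=F(r)e^{i\theta}v+w(r)$ with $w\perp v$, which is a symmetry class when $\gamma=0$. The lowest eigenfunction of $-\nabla^2-V$ is radial, so the minimum in this class is below $\mathcal E_0$.

Replacing $(F,w)$ by $(|F|,|w|z)$ does not raise the energy. We therefore obtain a solution of the stated form with $F,h\ge0$, and $h\not\equiv0$ by Theorem 2. With $W=1-F^2-h^2$, it satisfies

$$
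F''+\frac{F'}r-\frac F{r^2}+WF=0,\qquad h''+\frac{h'}r+(W-\delta)h=0 .
$$

Hence $h>0$ everywhere, $F>0$ for $r>0$, and $F'(0)>0$. Since $W\to0$ at infinity, $h$ decays exponentially.

The function $J=r(hF'-Fh')$ vanishes at $0$ and at $\infty$, and $J'=rFh\,(r^{-2}-\delta)$. Thus $J$ first increases and then decreases, so $J>0$. The map $x\mapsto(F/h)e^{i\theta}$ is therefore a diffeomorphism of the plane, and Eq. (17) follows. Because $z\perp v$, the quantities $|\nabla\psi|^2$, $|\psi|^2$ and $\psi^\dagger M\psi$ depend only on $r$. ∎

For the parameters of Ref. [3], part (a) gives an exactly equilateral trimer for all $0<\omega<8.79$. Under condition (16), it also gives one for every negative $\omega$, where $\tau=\zeta$ and $z=v^*$.

Part (b) accounts for the axisymmetric energy densities observed in Refs. [3,4]. If $\delta$ is a simple eigenvalue, then $z$ is real up to a phase, and the constituents of this solution lie on a straight line. For axisymmetric fields, this core filling is the mechanism studied in Ref. [10], where the corresponding threshold was found numerically to lie between $0.2$ and $0.3$.

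## V. Discussion

The results suggest two experimental tests. With positive couplings, increasing the Rabi frequency should close the hollow-free core of the trimer into an ordinary vortex at the single frequency bounded in Eq. (15). This frequency is about one tenth of the chemical potential. Reversing the sign of one of three equal couplings produces the frustrated system, where no such transition occurs under condition (16). Imaging the total density distinguishes the two cases, since by Theorem 2 it vanishes at a point only in the integer vortex.

Several questions remain open. We have not shown that the global threshold $\delta_*$ equals the linear threshold $\delta_c$, although at $\gamma=0$ both lie between $0.2437$ and $0.2685$. For a general minimizer we have excluded a zero common to all components, but we have not excluded partial coincidences or additional vortex-antivortex pairs. The solutions of Theorem 5 are proved to be minimal only within their symmetry classes. The neighborhood in Theorem 4 is not explicit, so Eq. (1) does not apply as it stands to unequal bulk densities with $g\ne\tilde g$. Finally, on the boundary between the frustrated and unfrustrated regions a relative phase becomes massless, and assumption (A) fails.
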